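# Real regulators on Milnor complexes beyond higher Chow groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis defined a real regulator on the Zariski cohomology of Milnor K-sheaves and compared it with Beilinson's regulator on $CH^k(X,m)$ for $m\le2$. For all $m$, we lift his regulator to real Deligne cohomology modulo coniveau, compatibly with Beilinson's regulator. We then show that it detects classes which higher Chow groups do not contain. For every $k\ge m\ge4$ there is a smooth projective variety on which Lewis's regulator is nonzero although it vanishes on all higher Chow cycles. The bound $m\ge4$ is sharp.

## 1. Introduction

Let $X$ be a smooth projective complex variety of dimension $n$. Fix $k\ge m\ge1$ and put
$$p=k-m,\qquad w=2k-m-1,\qquad M^{k,m}(X)=H^p_{\rm Zar}(X,\mathcal K^M_k).$$
By the Gersten resolution [Kz], $M^{k,m}(X)$ is the middle cohomology of
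$$\bigoplus_{\operatorname{codim}Z=p-1}K^M_{m+1}(\mathbb C(Z))\to\bigoplus_{\operatorname{codim}Z=p}K^M_{m}(\mathbb C(Z))\to\bigoplus_{\operatorname{codim}Z=p+1}K^M_{m-1}(\mathbb C(Z)).$$
The coniveau spectral sequence [Bl] has an edge map
$$e:CH^k(X,m)\to M^{k,m}(X).$$
Write $\pi_j(z)=\frac12(z+(-1)^j\bar z)$. Beilinson's regulator is a map
$$r_{\mathcal D}:CH^k(X,m)\to H^{w+1}_{\mathcal D}(X,\mathbb R(k))=H^w(X,\mathbb R(k-1))/\pi_{k-1}F^k.$$

### Previous results

Put
$$\theta(f_1,\dots,f_m)=\sum_{l=1}^m(-1)^{l-1}\log|f_l|\bigwedge_{j\ne l}d\log|f_j|.$$
The main theorem of Lewis [Le] gives a homomorphism $r_{\log}:M^{k,m}(X)\to H^{p,k-1}(X)$. For $\zeta=\sum(Z,\{f_1,\dots,f_m\})$ it is determined by
$$\int_X r_{\log}(\zeta)\wedge\omega=\sum\int_Z\theta(f_1,\dots,f_m)\wedge\omega \tag{1}$$
for closed forms $\omega$ of type $(n-p,n-k+1)$. Lewis records this class together with its conjugate as a real class. He describes the corresponding component of $r_{\mathcal D}$ on classes that lift along $e$, and identifies the two regulators, up to normalization, for $m\le2$.

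The following is also known.

* Goncharov [Go], Kerr–Lewis–Müller-Stach [KLM] and Burgos Gil–Feliu–Takeda [BFT] describe $r_{\mathcal D}$ by explicit currents for all $m$. On the image of $e$, a comparison with $r_{\log}$ can be read from their formulas.
* Kerr [K1] gives a regulator formula on $K_m^M(\mathbb C(X))$, with values in the Deligne cohomology of the generic point. He studies its higher residues and proves rigidity and vanishing theorems on the tame kernel.
* The map $e\otimes\mathbb Q$ is bijective for $m\le2$ and surjective for $m=3$; see [Ma, §3].
* Doran and Kerr [DK] lift toric symbols to higher Chow cycles for $m\le4$, assuming a totally real field of definition when $m=4$. That hypothesis persists in [Ov]. Kerr [K2] raises the possibility that such lifts fail to exist for $m\ge4$.

I know of no earlier smooth projective complex variety for which $e\otimes\mathbb Q$ is shown not to be surjective.

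### New results

Let $\mathcal N^cH^w(X)$ be the subspace of classes supported in codimension at least $c$. Put
$$\mathcal T^{k,m}(X)=H^{w+1}_{\mathcal D}(X,\mathbb R(k))\big/\mathcal N^{p+1}H^w(X,\mathbb R(k-1)).$$
An element of this group has a well-defined Hodge component of type $(p,k-1)$.

**Theorem A.** For all $k\ge m\ge1$ there is a canonical homomorphism $\rho:M^{k,m}(X)\to\mathcal T^{k,m}(X)$ such that:

1. $\rho\circ e=r_{\mathcal D}$ modulo $\mathcal N^{p+1}$.
2. For every $\zeta\in M^{k,m}(X)$,
$$\rho(\zeta)^{p,k-1}=\pm(2\pi i)^p\,\frac{2^{m-1}}m\,r_{\log}(\zeta).$$
The sign depends only on $k$, $m$ and the sign conventions for $r_{\mathcal D}$.

For $m\le2$ we have $\mathcal N^{p+1}H^w=0$ and recover Lewis's comparison. For larger $m$ the target can be much bigger than his. On a very general quintic threefold, $\mathcal T^{4,4}$ has real dimension $204$, whereas his target has real dimension $2$.

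Some quotient is unavoidable. For $m=3$, the space $\mathcal N^{p+1}H^w$ is spanned by the regulators of the products $\beta\cdot[Y]$, with $\beta\in CH^2(\mathbb C,3)$ and $\operatorname{codim}Y=p+1$. These products are killed by $e$.

The main result is that $\rho$, and even $r_{\log}$, takes values that no higher Chow cycle accounts for.

**Theorem B.** For every $k\ge m\ge4$ there is a smooth projective complex variety $X$ of dimension $k-1$ such that
$$r_{\log}\ne0\ \text{ on }M^{k,m}(X),\qquad\text{but}\qquad\rho\circ e=0\ \text{ on }CH^k(X,m).$$
If $m$ is even, $r_{\mathcal D}$ itself is identically zero on $CH^k(X,m)$.

Both bounds are sharp: $e\otimes\mathbb Q$ is surjective if $m\le3$, and $H^{p,k-1}(X)=0$ if $\dim X<k-1$.

**Theorem C.** For every $k\ge m\ge4$ there are a smooth projective variety $X$ of dimension $k-1$ over a cyclotomic field and a class $\zeta\in M^{k,m}(X_{\mathbb C})$ with $r_{\log}(\zeta)\ne0$, such that no nonzero multiple of $\zeta$ comes from $CH^k(X_{\mathbb C},m)$.

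Take $k=m=4$ and decompose rational K-theory into Adams eigenspaces. This gives a smooth projective threefold for which $K_4(X)_{\mathbb Q}\to H^0(X,\mathcal K_4)_{\mathbb Q}$ is not surjective. Its Brown–Gersten–Quillen spectral sequence therefore does not degenerate at $E_2$, even rationally.

The examples are built from toric hypersurfaces with fixed boundary and their coordinate symbols, as in [DK]. The new ingredient is a boundary on which all tame symbols are torsion, but which forces the form $\bigwedge d\log x_i$ to have a period outside $\mathbb R(m)$. We combine this with the infinitesimal method of Green and Voisin [Gr, Vo] and, for Theorem C, the specialization method of Serre and Terasoma [Se, Te].

## 2. Proof of Theorem A

### 2.1. Standard facts

We use localization for higher Chow groups and the identification $CH^j(K,j)=K_j^M(K)$ for fields, under which the boundary maps are tame symbols up to sign. We also use the compatibility of $r_{\mathcal D}$ with pullbacks, products and Gysin maps. See [Bl, To, KLM].

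Let $U$ be smooth, with a smooth compactification whose boundary has simple normal crossings. A class in $H^{j+1}_{\mathcal D}(U,\mathbb R(k))$ is represented by a pair $(\Psi,R)$. Here $\Psi\in F^k$ is closed of degree $j+1$, $R$ is $\mathbb R(k-1)$-valued of degree $j$, and
$$dR=\pi_{k-1}\Psi.$$
The coboundaries are the pairs $(dA,\pi_{k-1}A+dA')$ with $A\in F^k$ and $A'$ having values in $\mathbb R(k-1)$.

One may use smooth forms with logarithmic singularities. One may equally use currents, acting on smooth forms on the compactification that pull back to zero on each boundary component. In the second model, a Gysin map of codimension $p$ is $(2\pi i)^p$ times direct image. See [EV], [Ja] and [BKK, §5]. There is an exact sequence
$$0\to\frac{H^w(U,\mathbb R(k-1))}{\pi_{k-1}F^k}\to H^{w+1}_{\mathcal D}(U,\mathbb R(k))\to F^k\cap H^{w+1}(U,\mathbb R(k))\to0. \tag{2}$$

Finally, a mixed Hodge structure has Deligne's functorial bigrading $H_{\mathbb C}=\bigoplus I^{a,b}$. It splits $F$ and $W$, and satisfies [PS, §3.1]
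$$\overline{I^{a,b}}\subset I^{b,a}+\sum_{a'<b,\ b'<a}I^{a',b'}. \tag{3}$$

**Lemma 2.1.** If $Y\subset X$ is closed of codimension at least $c$, all Hodge types $(a,b)$ of $H^j_Y(X)$ satisfy $c\le a,b\le j-c$.

*Proof.* Stratify $Y$ by smooth strata $S$, of codimensions $c'\ge c$ in $X$. By the long exact sequences and purity, it suffices to consider the groups $H^{j-2c'}(S)(-c')$. Their types lie in $[c',j-c']^2$. ∎

### 2.2. Construction of $\rho$

Represent $\zeta$ by a Gersten cycle supported on a closed set $Z$ of pure codimension $p$. Its tame symbols cancel. By localization it extends to a higher Chow class on $Z\setminus Y'$, where $Y'$ has codimension at least $p+2$ in $X$. Push this class forward to obtain $\tilde\zeta\in CH^k(X\setminus Y',m)$.

By Lemma 2.1, $F^kH^{w+2}_{Y'}(X)=0$. Hence $F^kH^{w+1}(X\setminus Y')$ lies in the image of $H^{w+1}(X)$. This image is pure of weight $w+1<2k$, so the right-hand group of (2) vanishes for $X\setminus Y'$.

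Now let $Y\supset Y'$ be closed of codimension at least $p+1$, and put $U=X\setminus Y$. By the previous paragraph, $r_{\mathcal D}(\tilde\zeta|_U)$ is represented by a class
$$x\in H^w(U,\mathbb R(k-1)),$$
unique modulo $\pi_{k-1}F^k$.

Put $H=H^w(U)$. Its lowest weight part $W_wH$ is the quotient of $H^w(X)$ by the classes supported on $Y$. The quotient $H/W_wH$ embeds in $H_Y^{w+1}(X)$. By Lemma 2.1,
$$H_{\mathbb C}=W_wH_{\mathbb C}\oplus H',\qquad H'=\bigoplus_{\substack{a+b>w\\p+1\le a,b\le k-1}}I^{a,b}. \tag{4}$$
In particular $F^kH\subset W_wH_{\mathbb C}$. Let $\operatorname{pr}$ be the first projection in (4), and define
$$\rho(\zeta)=\text{the image of }\pi_{k-1}(\operatorname{pr}x)\text{ in }\mathcal T^{k,m}(X).$$

This is independent of the choice of $x$. It is unchanged when $Y$ is enlarged, because the bigrading is functorial. The image of $\tilde\zeta$ in $\varinjlim_YCH^k(X\setminus Y,m)$ depends only on the Gersten cycle, and does so additively. By localization, that image is zero for a Gersten boundary. Thus $\rho$ is a well-defined homomorphism.

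If $\zeta=e(\eta)$, then $\tilde\zeta|_U=\eta|_U$ for large $Y$. We may then take $x$ to be the restriction of a representative of $r_{\mathcal D}(\eta)$. This proves part 1.

### 2.3. Comparison with $r_{\log}$

Let $\omega$ be a closed form on $X$ of type $(n-p,n-k+1)$. Compactify $U$ by a log resolution of $(X,Y)$. Since $\dim Y<n-p$, the form $\omega$ pulls back to zero on every boundary component. The rule
$$\lambda(\Psi,R)=R(\omega)$$
defines a functional on $H^{w+1}_{\mathcal D}(U,\mathbb R(k))$. Indeed, $\omega$ is closed, and both $F^k$ and $\overline{F^k}$ annihilate it for type reasons.

On the left-hand group of (2), $\lambda$ is induced by the Poincaré pairing with $[\omega]\in H_c^{2n-w}(U)$. This pairing kills $F^{p+1}H$.

By (4), $H'\subset F^{p+1}$. By (3), $\overline{H'}$ lies in the sum of $H'$ and of spaces $I^{a,b}$ with $b\le k-2$. Such a space is zero unless $a+b\ge w$, which forces $a\ge p+1$. Hence $\overline{H'}\subset F^{p+1}$ too, and
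$$x\equiv\pi_{k-1}(\operatorname{pr}x)\pmod{F^{p+1}}. \tag{5}$$
Consequently
$$\lambda(r_{\mathcal D}(\tilde\zeta|_U))=\int_X\rho(\zeta)^{p,k-1}\wedge\omega. \tag{6}$$

We compute the left side at the generic points of $Z$, following [Le, §3]. Enlarge $Y$ so that $Z\setminus Y$ is smooth and $\tilde\zeta|_U$ is the Gysin image of a sum of symbols of units. A unit $f$ has class $(d\log f,\log|f|)$. For classes of degree and weight $a$ and $b$ respectively, the product is
$$(\Psi,R)\cup(\Psi',R')=\big(\Psi\wedge\Psi',\ R\wedge\pi_b\Psi'+(-1)^a\pi_a\Psi\wedge R'\big).$$

The product is graded commutative in cohomology, so we may antisymmetrize in the $f_j$. Thus $\{f_1,\dots,f_m\}$ is represented by $\Psi=\bigwedge d\log f_j$ and a form $R$ whose $(0,m-1)$-part is an alternating combination of the forms
$$\log|f_l|\bigwedge_{j\ne l}d\log\bar f_j.$$
Hence $R^{0,m-1}=\kappa\,\theta^{0,m-1}$ for a universal constant $\kappa$. Take the $f_j$ to be independent variables and compare the $(0,m)$-parts of $dR=\pi_{m-1}\Psi$. This gives
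$$\kappa\,m\,2^{-m}=(-1)^{m-1}/2,\qquad\text{so}\qquad\kappa=(-2)^{m-1}/m.$$

Since $\dim Z=n-p$, only the $(0,m-1)$-parts contribute to $\int_ZR\wedge\omega$ and $\int_Z\theta\wedge\omega$. So the left side of (6) is $\pm(2\pi i)^p\kappa$ times the right side of (1). This proves part 2. ∎

## 3. The hypersurfaces

From now on fix integers $N>m\ge4$. Put
$$\mathbb P=(\mathbb P^1)^m,\qquad T=(\mathbb C^*)^m,\qquad D=\mathbb P\setminus T,\qquad\Omega=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_m}{x_m}.$$
Let $V$ be the span of the monomials $x^a$ with $a\in\{1,\dots,N-1\}^m$.

A *multi-affine* polynomial has the form $\Phi(y)=\sum_{I\in\{0,1\}^m}\Phi_Iy^I$. Call it *nondegenerate* if the divisor of multidegree $(1,\dots,1)$ that it defines in $\mathbb P$ is transverse to every torus orbit. By Bertini, this is a nonempty Zariski open condition. We write $\Phi(x^N)$ for $\Phi(x_1^N,\dots,x_m^N)$.

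### 3.1. Vanishing of symbols

**Lemma 3.1.** Let $\Phi$ be multi-affine in $r$ variables, with all $2^r$ coefficients roots of unity in a field $K$. Let $y_1,\dots,y_r\in K^*$. In $K_*^M(K)_{\mathbb Q}$:

* if $\Phi(y)=0$, then $\{y_1,\dots,y_r\}=0$;
* if $\Phi(y)\ne0$, then $\{y_1,\dots,y_r,\Phi(y)\}=0$.

*Proof.* For $r=0$, $\Phi$ is a root of unity and the claim is clear. For $r>0$ write $\Phi(y)=A+y_rB$, where $A,B$ are values of polynomials of the same kind in $y_1,\dots,y_{r-1}$. Put $s=\{y_1,\dots,y_{r-1}\}$.

If $AB=0$, then $s=0$ by induction and we are done. Otherwise induction gives $s\{A\}=s\{B\}=0$. For $u=-y_rB/A$ we therefore have $s\{y_r\}=s\{u\}$. If $\Phi(y)=0$, then $u=1$. If not, then
$$s\{y_r,\Phi(y)\}=s\{u,A\}+s\{u,1-u\}=0.\qquad∎$$

### 3.2. A period outside $\mathbb R(m)$

Let $\tau=(\Phi,g,h)$, with $\Phi$ any multi-affine polynomial and $g,h\in V$. Put
$$G_\tau(x,t)=\Phi(x^N)+g(x)+t\,h(x),\qquad Y_\tau=\{G_\tau=0,\ dG_\tau\ne0\}\subset\mathbb C^{m+1}.$$
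On the manifold $Y_\tau$ the form $\Omega$ extends holomorphically, by the formula
$$\Omega=\pm\frac h{x_1\cdots x_m}\operatorname{Res}\frac{dx_1\wedge\dots\wedge dx_m\wedge dt}{G_\tau}. \tag{7}$$
Call $\tau$ *good* if the periods of $\Omega$ on $H_m(Y_\tau,\mathbb Z)$ span $\mathbb C$ over $\mathbb R$.

The $Y_\tau$ are the fibres of a submersion. So a compact cycle deforms to nearby fibres, and its period varies continuously. Hence goodness is an open condition in the classical topology.

**Lemma 3.2.** There is a good $\tau$ for which all coefficients of $\Phi$ have absolute value $1$.

*Proof.* Take $g=0$ and $h=x_1\cdots x_m$. Then $Y_\tau$ contains a copy of $T$, so $(2\pi i)^m$ is a period. We must find a period outside $\mathbb R(m)$.

*A nodal face.* Let $\mu=e^{\pi i/6}$, so that $\mu^4-\mu^2+1=0$. Put
$$P=-\mu^2-\mu y_1+\mu y_2-\mu^4y_1y_2+y_3(1+y_1+y_2+\mu^2y_1y_2).$$
In the coordinates $u_1=y_1+1+\mu$, $u_2=y_2+1-\mu$, $u_3=y_3-1$, this becomes
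$$P=u_1u_2+\alpha u_1u_3+\beta u_2u_3+\mu^2u_1u_2u_3,$$
where $\alpha=1-\mu^2(1-\mu)$ and $\beta=1-\mu^2(1+\mu)$. Both are nonzero, since $|1\pm\mu|\ne1$. So $P$ has a nondegenerate critical point in $(\mathbb C^*)^3$, with critical value $0$.

Choose $\Phi^0$ with all coefficients of absolute value $1$ and with $\Phi^0(y_1,y_2,y_3,0,\dots,0)=P$. There are $a\in(\mathbb C^*)^3$ and $A\in GL_3(\mathbb C)$ such that, for $z=(z_1,z_2,z_3)$,
$$P\big((a+Az)^N\big)=z_1^2+z_2^2+z_3^2+O(|z|^3).$$

*Rescaling.* Consider $\Phi=\Phi^0-\varepsilon$ with $\varepsilon=\lambda^{2m-4}$ small. Substitute
$$(x_1,x_2,x_3)=a+\lambda^{m-2}Az,\qquad x_j=\lambda^2z_j\ \ (4\le j\le m),\qquad t=\frac{\lambda^2z_{m+1}}{a_1a_2a_3}.$$
The terms of $\Phi^0(x^N)$ involving $x_4,\dots,x_m$ are divisible by $\lambda^{2N}$, and $2N>2m-4$. Thus $G_\tau=\lambda^{2m-4}Q_\lambda$, where $Q_\lambda$ is polynomial in $\lambda,z_1,\dots,z_{m+1}$ and
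$$Q_0=z_1^2+z_2^2+z_3^2+z_4\cdots z_{m+1}-1.$$
By (7), $\Omega$ is a fixed nonzero constant times
$$\lambda^{3(m-2)}\operatorname{Res}\frac{dz_1\wedge\dots\wedge dz_{m+1}}{Q_\lambda}.$$

The smooth hypersurface $Q_0=0$ contains the compact set
$$\gamma=\{Q_0=0,\ \ z\in\mathbb R^3,\ \ |z|\le1,\ \ |z_4|=\dots=|z_{m+1}|\}.$$
This is the product of a $3$-ball with $(S^1)^{m-3}$, with the torus collapsed over the boundary sphere. That sphere has dimension $2<m-1$, so $\gamma$ is an $m$-cycle. The residue form is
$$\pm\,dz_1\wedge dz_2\wedge dz_3\wedge\frac{dz_4}{z_4}\wedge\dots\wedge\frac{dz_m}{z_m},$$
and its integral over $\gamma$ is $\pm\frac{4\pi}3(2\pi i)^{m-3}\ne0$. Deforming $\gamma$ to $Q_\lambda=0$ gives a period $\Pi$ of $\Omega$ with
$$\Pi^2=c\,\varepsilon^3(1+o(1)),\qquad c\ne0.$$

*The sign.* Let $c_0$ be the constant term of $\Phi^0$, and take $\varepsilon=c_0(1-e^{is})$ with $s$ real, small and nonzero. All coefficients of $\Phi$ still have absolute value $1$, and
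$$\Pi^2=c's^3(1+o(1)),\qquad c'\ne0.$$
If $\Pi\in\mathbb R(m)$, then $(-1)^m\Pi^2\ge0$. This cannot hold for both signs of $s$. ∎

### 3.3. The family

The nondegenerate polynomials whose coefficients are roots of unity are dense in $(S^1)^{2^m}$. By Lemma 3.2 and openness, we can therefore **fix a nondegenerate $\Phi$, with roots of unity as coefficients, such that $(\Phi,g,h)$ is good for all $(g,h)$ in a nonempty open subset of $V^2$.**

For $g\in V$ put $f_g=\Phi(x^N)+g$. Let $X_g\subset\mathbb P$ be the hypersurface $f_g=0$, of multidegree $(N,\dots,N)$. Put $X_g^*=X_g\cap T$. Let $\mathcal X\to V$ be the total family, and $V^\circ\subset V$ the locus where $X_g$ is smooth.

The $N$-th power map is étale on each torus orbit, so $X_0$ is transverse to all orbits. In particular $0\in V^\circ$. Elements of $V$ vanish on $D$ as sections of $\mathcal O(N,\dots,N)$. So $B=X_g\cap D$ is independent of $g$, and along $B$ every $X_g$ is smooth and transverse to the orbits.

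The complement $\mathcal X\setminus(B\times V)$ is an affine space bundle over $T$. It follows that $\mathcal X$ is smooth.

**The symbol.** Let $g\in V^\circ$. The tame symbol of $\{x_1,\dots,x_m\}$ along the divisor $x_i=0$ or $x_i=\infty$ of $X_g$ is $\pm\{x_1,\dots,\widehat{x_i},\dots,x_m\}$. On this divisor, the remaining $x_j^N$ satisfy a multi-affine equation whose coefficients are roots of unity. By Lemma 3.1 the tame symbol is torsion. Hence
$$\xi_g=\{x_1,\dots,x_m\}\in M^{m,m}(X_g)_{\mathbb Q}.$$

**The form.** The form $\Omega$ extends holomorphically to $\mathcal X$. Near a point of $B$, let $z_1,\dots,z_r$ be local equations of the branches of $D$, and let $f$ be a local equation of $X_0$. These functions are part of a coordinate system. The equation of $\mathcal X$ has the form $f+z_1\cdots z_ru=0$, and on $\mathcal X$
$$\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}\wedge df=-dz_1\wedge\dots\wedge dz_r\wedge du.$$
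Since $\Omega$ is the product of the left side with a holomorphic form, the claim follows.

Regard $v\in V$ also as a constant holomorphic vector field on $V$. For a local lift $\tilde v$ of type $(1,0)$, put
$$\omega_v=(\iota_{\tilde v}\Omega)|_{X_g}=-\operatorname{Res}\frac{v\,\Omega}{f_g}. \tag{8}$$
By adjunction, $v\mapsto\omega_v$ is an isomorphism $V\cong H^{m-1,0}(X_g)$ for $g\in V^\circ$.

## 4. Three properties of the family

For $g\in V^\circ$, the Lefschetz theorems give an orthogonal decomposition
$$H^{m-1}(X_g,\mathbb R)=H^{m-1}(\mathbb P,\mathbb R)\oplus E_g.$$
The $E_g$ form a polarized variation of Hodge structure $E$ on $V^\circ$, and $H^{m-1,0}(X_g)\subset E_{g,\mathbb C}$.

**Lemma 4.1.**

1. The kernel of $H^{m-1}(X_g)\to H^{m-1}(X_g^*)$ is $H^{m-1}(\mathbb P)$. We identify $E_g$ with its image.
2. A general line in $V$ has smooth total space, and each of its singular fibres has a single ordinary node, with nonzero vanishing cycle.
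3. The group $\pi_1(V^\circ)$ acts irreducibly on $E_g$ and trivially on $H^{m-1}(X_g^*,\mathbb R)/E_g$.

*Proof.* By [De], the kernel in part 1 is the sum of the Gysin images of $H^{m-3}(B_i)$, over the components $B_i$ of $B$. Each $B_i$ is a smooth ample divisor in a component $(\mathbb P^1)^{m-1}$ of $D$. By weak Lefschetz, these Gysin images come from $\mathbb P$. Conversely, classes of positive degree on $\mathbb P$ vanish on $T$. This proves part 1.

By the global invariant cycle theorem [De], a monodromy invariant class extends to a class of weight $m-1$ on $\mathcal X$. The extension vanishes on $\mathcal X\setminus(B\times V)$, because $H^{m-1}(T)$ is pure of weight $2m-2$. By part 1, the invariants are therefore exactly $H^{m-1}(\mathbb P)$.

Since $N\ge5$, the space $V$ generates the $2$-jets at each point of $T$, and the pairs of $1$-jets at any two distinct points. All singular points of fibres lie in $T$. The pairs $(x,g)$ with $X_g$ singular at $x$ form an affine bundle over $T$, of total dimension $\dim V-1$.

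So the discriminant $V\setminus V^\circ$ is an irreducible hypersurface. The same dimension count shows that a degenerate singular point, or a second singular point, occurs only in codimension at least $2$ in $V$. With Bertini's theorem this proves part 2, apart from the nonvanishing.

The group $\pi_1(V^\circ)$ is generated by meridians of the discriminant. They act by Picard–Lefschetz transformations $x\mapsto x\pm\langle x,\delta\rangle\delta$, and all vanishing cycles $\delta$ are conjugate up to sign [Vo, Ch. 3]. The orthogonal complement of their span is the space of invariants. So they span $E_g\ne0$, and each of them is nonzero.

A nonzero invariant subspace of $E_g$ pairs nontrivially with some $\delta$. It then contains that $\delta$, hence all of them. This proves irreducibility.

The nodes lie away from $B$, so the same Picard–Lefschetz formula holds on $H^{m-1}(X_g^*)$. This proves the last assertion. ∎

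**Lemma 4.2.** Let $L\subset V$ be a general line and $C\subset L\cap V^\circ$ a nonempty Zariski open set. Then $H^m(\mathcal X_L,\mathbb R)\to H^m(\mathcal X_C,\mathbb R)$ is injective.

*Proof.* By Poincaré duality, $H^m(\mathcal X_L)=H_m^{BM}(\mathcal X_L)$. The kernel is the sum of the images of $H_m(X_t)$ for $t\in L\setminus C$.

A cycle in a smooth fibre can be pushed to infinity along a path of smooth fibres. Its image in Borel–Moore homology is therefore zero.

A nodal fibre $X_t$ is obtained, up to homotopy, from a nearby fibre $X_{t'}$ by attaching an $m$-cell along the vanishing cycle. That cycle is nonzero in real homology, so $H_m(X_{t'})\to H_m(X_t)$ is surjective. Hence nodal fibres also contribute zero. ∎

Let $A_j$ be the span of the monomials with all exponents in $[0,jN]$. Put
$$J_g=A_1f_g+\sum_iA_1\,x_i\partial_if_g\subset A_2.$$
We use Batyrev's description of the cohomology of a nondegenerate toric hypersurface [Ba, §§6–8]. For $g\in V^\circ$, the map $q\mapsto\operatorname{Res}(q\Omega/f_g^2)$ induces an isomorphism
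$$A_2/J_g\cong\operatorname{Gr}_F^{m-2}H^{m-1}(X_g^*,\mathbb C). \tag{9}$$
Differentiating (8) with the Gauss–Manin connection gives
$$\nabla_u\omega_v=\operatorname{Res}(uv\,\Omega/f_g^2)=\nabla_v\omega_u. \tag{10}$$

**Lemma 4.3.** For $g$ in a dense Zariski open subset of $V^\circ$, every linear map $\phi:V\to V$ satisfying
$$u\,\phi(v)-v\,\phi(u)\in J_g\qquad\text{for all }u,v\in V$$
is a scalar.

*Proof.* By (9), the spaces $A_2/J_g$ form a vector bundle. By semicontinuity it suffices to treat $g=0$.

Grade polynomials by their exponents in $(\mathbb Z/N)^m$. The space $J_0$ is graded, so we may assume that $\phi$ is homogeneous, of degree $\chi$. Then $\phi$ sends each monomial to a multiple of a monomial.

Let $x^a,x^b\in V$ be such that no coordinate of $a+b+\chi$ is zero modulo $N$. Let $r\in\{1,\dots,N-1\}^m$ represent $a+b+\chi$. The degree $r$ part of $A_1$ is $\mathbb Cx^r$. So an element of $J_0$ of degree $r$ has the form
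$$x^r\sum_{I\in\{0,1\}^m}\ell(I)\,\Phi_I\,x^{NI},$$
with $\ell$ an affine function.

A nonzero affine function is nonzero on at least half the vertices of the cube. Indeed, if it depends on a coordinate, it cannot vanish at both ends of an edge in that direction. Since all $\Phi_I$ are nonzero, a nonzero element of $J_0$ of degree $r$ has at least $2^{m-1}>2$ terms. Therefore
$$x^a\phi(x^b)=x^b\phi(x^a).$$

Given $a$ and $a'$, there is a $b$ that works for both, since $N-1\ge3$. So $\phi(x^a)/x^a$ is independent of $a$, and $\phi$ is multiplication by a rational function. This function is constant, because $\phi$ has an eigenvector. ∎

## 5. A vanishing theorem for real normal functions

**Proposition 5.1.** Let $S\to V^\circ$ be an étale morphism of varieties, with $S$ connected. Let $\sigma$ be a $C^\infty$ section of the real flat bundle $E$ over $S$. If $\nabla_v\sigma$ has Hodge type $(m-1,0)$ for every $v\in V$, then $\sigma=0$.

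*Proof.* *Step 1: $\nabla_v\sigma=c\,\omega_v$ for a function $c$.* Write $\nabla_v\sigma=\omega_{\phi(v)}$, where $\phi:S\to\operatorname{End}(V)$ is smooth. Flatness gives $\nabla_u\nabla_v\sigma=\nabla_v\nabla_u\sigma$. Reduce this modulo $F^{m-1}$ and use (9) and (10). We get $u\phi(v)-v\phi(u)\in J_g$. By Lemma 4.3 and continuity, $\phi=c\cdot\mathrm{id}$ for a smooth function $c$.

*Step 2: $c$ is constant.* Flatness and (10) now give $(\partial_uc)v=(\partial_vc)u$. Since $\dim V>1$, we get $\partial c=0$. Since $\sigma$ is real and the sections $\omega_v$ are holomorphic,
$$(\partial_{\bar u}c)\,\omega_v=\nabla_{\bar u}\nabla_v\sigma=\nabla_v\nabla_{\bar u}\sigma=(\partial_v\bar c)\,\overline{\omega_u}.$$
The two ends have different Hodge types, so both vanish. Thus $\bar\partial c=0$.

*Step 3: $c=0$.* Choose a nonempty Zariski open set $U\subset V^\circ$ over which $S$ is finite. Averaging $\sigma$ over the sheets gives a real section $\sigma'$ on $U$ with $\nabla_v\sigma'=c\,\omega_v$. By §3.3 we can choose a general line $L=\{g+th\}$ that meets $U$, with $\tau=(\Phi,g,h)$ good. Put $C=L\cap U$.

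The closed real form $\Theta=c\,\Omega+\overline{c\,\Omega}$ restricts to zero on the fibres of $\varpi:\mathcal X_C\to C$. Since $C$ is an affine curve, the Leray spectral sequence gives
$$\ker\big(H^m(\mathcal X_C,\mathbb R)\to H^0(C,R^m\varpi_*\mathbb R)\big)=H^1(C,R^{m-1}\varpi_*\mathbb R).$$
In the group on the right, $[\Theta]$ is represented, up to sign, by the $1$-form obtained by contracting $\Theta$ with lifts of tangent vectors. By (8), this $1$-form is $\nabla\sigma'$, which is exact.

Hence $[\Theta]=0$ on $\mathcal X_C$. By Lemma 4.2, $[\Theta]=0$ on $\mathcal X_L$, and so on its open subset $Y_\tau$. Thus $\operatorname{Re}(c\,\Pi)=0$ for every period $\Pi$ of $\Omega$ on $Y_\tau$. These periods span $\mathbb C$ over $\mathbb R$, so $c=0$.

*Step 4: $\sigma=0$.* The section $\sigma$ is now flat. Its value at a point is therefore fixed by a normal subgroup of finite index in $\pi_1(V^\circ)$.

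If $\sigma\ne0$, irreducibility implies that $E$ has finite monodromy. By the theorem of the fixed part [De], its Hodge filtration is then flat. Equations (9) and (10) give $V\cdot V\subset J_g$ for every $g$. This contradicts Lemma 4.3. ∎

## 6. Proofs of Theorems B and C

We use the Cartan formula for the Gauss–Manin connection. If $R$ is a smooth form on the total space whose restrictions to the fibres are closed, then
$$\nabla_v[R|_{\rm fibre}]=[(\iota_{\tilde v}dR)|_{\rm fibre}]. \tag{11}$$

### 6.1. The symbol has nonzero regulator

Let $(\Omega,R_T)$ represent the regulator of $\{x_1,\dots,x_m\}$ on $T$. Define a smooth section over $V^\circ$ by
$$s(g)=[R_T|_{X_g^*}]\in H^{m-1}(X_g^*,\mathbb R(m-1)).$$
By (8) and (11),
$$\nabla_vs=\tfrac12\,\omega_v,\qquad\nabla_{\bar v}s=\tfrac{(-1)^{m-1}}2\,\overline{\omega_v}. \tag{12}$$

By (5) and Theorem A, $r_{\log}(\xi_g)$ is a fixed nonzero multiple of the image of $s(g)$ in
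$$H^{m-1}(X_g^*,\mathbb C)/F^1=H^{m-1}(X_g,\mathcal O).$$
These quotients form a holomorphic vector bundle. By (12), the image of $s$ is a smooth section whose $\bar\partial$-derivative is nowhere zero. Its zero set is therefore closed and locally contained in a real hypersurface. We conclude:

$$r_{\log}(\xi_g)\ne0\quad\text{for all }g\text{ in an open subset of }V^\circ\text{ of full measure.} \tag{13}$$

### 6.2. Proof of Theorem B

By (13), choose $g$ with $r_{\log}(\xi_g)\ne0$ and with coordinates algebraically independent over $\overline{\mathbb Q}$. We claim that
$$r_{\mathcal D}\big(CH^m(X_g,m)\big)\subset H^{m-1}(\mathbb P,\mathbb R(m-1)). \tag{14}$$

Let $\eta\in CH^m(X_g,m)$. It is defined over a finitely generated extension of $\overline{\mathbb Q}(g)$. It therefore spreads out to the family over a variety that is smooth over $V^\circ$, and it is the fibre of the spread class at a complex point $s_0$ above $g$. Take a connected slice $S$ through $s_0$ that is étale over $V^\circ$. We obtain a class $\eta_S\in CH^m(\mathcal X_S,m)$ restricting to $\eta$ at $s_0$.

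Represent $r_{\mathcal D}(\eta_S)$ by smooth forms $(\Psi,R)$. The form $\Psi$ has type $(m,0)$, so it vanishes on the fibres. The fibrewise regulator is $[R|_{\rm fibre}]$. By (11), its derivative along $v$ is
$$\tfrac12[(\iota_{\tilde v}\Psi)|_{\rm fibre}],$$
which has type $(m-1,0)$. Multiply by $i^{1-m}$, project to $E$, and apply Proposition 5.1. The $E$-component vanishes, which proves (14).

Now put $X=X_g\times\mathbb P^p$, of dimension $k-1$. Let $\zeta\in M^{k,m}(X)$ be an unramified positive multiple of $\{x_1,\dots,x_m\}$, placed on $X_g\times\{\mathrm{pt}\}$. Testing (1) against pullbacks of holomorphic forms on $X_g$ shows that $r_{\log}(\zeta)\ne0$.

Let $\mathsf h$ be the hyperplane class of $\mathbb P^p$. The projective bundle formula gives
$$CH^k(X,m)=\bigoplus_{j=0}^pCH^{m+j}(X_g,m)\cdot\mathsf h^{p-j}.$$
The regulator of the $j$-th summand lies in the image of $H^{m-1+2j}(X_g)\cdot\mathsf h^{p-j}$. For $j>0$, the group $H^{m-1+2j}(X_g)$ comes from $\mathbb P$, by the Lefschetz theorems. For $j=0$ we use (14).

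So the image of $r_{\mathcal D}$ comes from $H^w(\mathbb P\times\mathbb P^p)$. If $m$ is even, then $w$ is odd and this group is zero. If $m$ is odd, it is spanned by algebraic classes of codimension $p+(m-1)/2\ge p+1$, which vanish in $\mathcal T^{k,m}(X)$. In both cases $\rho\circ e=0$ by Theorem A. ∎

### 6.3. Proof of Theorem C

Let $K$ be a cyclotomic field containing $i$ and the coefficients of $\Phi$. Since $B\times V^\circ$ is a relative normal crossing divisor, the groups $H^{m-1}(X_g^*,\mathbb Q_\ell)$ form a lisse sheaf on $V_K^\circ$.

Serre's form of Hilbert irreducibility [Se, §10.6] states that, for $g\in V^\circ(K)$ outside a thin set, $\operatorname{Gal}(\bar K/K)$ has the same image in this representation as the full arithmetic fundamental group. The complement of a thin set is dense in $V(\mathbb C)$. By (13), we can choose such a $g$ with $r_{\log}(\xi_g)\ne0$.

Let $\mathcal N\subset H^{m-1}(X_g^*,\mathbb Q)$ be the subspace of classes that vanish on some dense Zariski open set. Coniveau is unchanged by extension of algebraically closed fields, so $\mathcal N\otimes\mathbb Q_\ell$ is Galois stable. By the choice of $g$, the space $\mathcal N$ is stable under $\pi_1(V^\circ(\mathbb C))$.

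A nonzero holomorphic form on $X_g$ has nonzero class on every dense Zariski open set. So $\mathcal N_{\mathbb R}\cap E_g\ne E_g$, and irreducibility gives $\mathcal N_{\mathbb R}\cap E_g=0$. For any monodromy operator $\gamma$, Lemma 4.1(3) now gives
$$(\gamma-1)\mathcal N_{\mathbb R}\subset\mathcal N_{\mathbb R}\cap E_g=0.$$
Hence every element of $\mathcal N_{\mathbb R}$ extends to a flat section over $V^\circ$.

Suppose that $\xi_g=e(\eta)$ for some $\eta\in CH^m(X_{g,\mathbb C},m)_{\mathbb Q}$. Then $\eta$ agrees with the coordinate symbol on a dense open set. Therefore
$$\nu=s(g)-r_{\mathcal D}(\eta)|_{X_g^*}\in\mathcal N\otimes\mathbb R(m-1).$$
Extend $\nu$ to a flat section, and put $\sigma=i^{1-m}(s-\nu)$.

By (12), $\sigma$ is flat modulo $E$. Its value at $g$ lies in $E_g$ by Lemma 4.1(1). So $\sigma$ is a real section of $E$ on all of $V^\circ$, and
$$\nabla_v\sigma=\tfrac12\,i^{1-m}\omega_v.$$
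This derivative has type $(m-1,0)$ and is nonzero for $v\ne0$, contradicting Proposition 5.1. This proves the theorem for $k=m$.

For $k>m$, take $X=X_g\times\mathbb P^p$ and $\zeta$ as in §6.2. Proper pushforward to $X_g$ commutes with $e$ and sends $\zeta$ to a nonzero multiple of $\xi_g$. Hence no nonzero multiple of $\zeta$ lifts. ∎

## References

[Ba] V. Batyrev, *Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori*, Duke Math. J. 69 (1993).

[Bl] S. Bloch, *Algebraic cycles and higher K-theory*, Adv. Math. 61 (1986); *Algebraic cycles and the Beilinson conjectures*, Contemp. Math. 58 (1986); *The moving lemma for higher Chow groups*, J. Algebraic Geom. 3 (1994).

[BFT] J. I. Burgos Gil, E. Feliu, Y. Takeda, *On Goncharov's regulator and higher arithmetic Chow groups*, IMRN (2011).

[BKK] J. I. Burgos Gil, J. Kramer, U. Kühn, *Cohomological arithmetic Chow rings*, J. Inst. Math. Jussieu 6 (2007).

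[De] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).

[DK] C. Doran, M. Kerr, *Algebraic K-theory of toric hypersurfaces*, Commun. Number Theory Phys. 5 (2011); arXiv:0809.4669.

[EV] H. Esnault, E. Viehweg, *Deligne–Beilinson cohomology*, in *Beilinson's Conjectures on Special Values of L-Functions*, Academic Press, 1988.

[Go] A. Goncharov, *Polylogarithms, regulators, and Arakelov motivic complexes*, J. Amer. Math. Soc. 18 (2005).

[Gr] M. Green, *Griffiths' infinitesimal invariant and the Abel–Jacobi map*, J. Differential Geom. 29 (1989).

[Ja] U. Jannsen, *Deligne homology, Hodge-$\mathcal D$-conjecture, and motives*, in the same volume as [EV].

[K1] M. Kerr, *A regulator formula for Milnor K-groups*, K-Theory 29 (2003).

[K2] M. Kerr, *Motivic irrationality proofs*, arXiv:1708.03836.

[KLM] M. Kerr, J. D. Lewis, S. Müller-Stach, *The Abel–Jacobi map for higher Chow groups*, Compos. Math. 142 (2006); arXiv:math/0409116.

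[Kz] M. Kerz, *The Gersten conjecture for Milnor K-theory*, Invent. Math. 175 (2009).

[Le] J. D. Lewis, *Real regulators on Milnor complexes*, arXiv preprint, December 2000.

[Ma] S. Ma, *Borcherds products approximating Gersten complex*, arXiv:2601.13643.

[Ov] M. Ovcharenko, *On arithmetic mirror symmetry for smooth Fano fourfolds*, arXiv:2604.26592.

[PS] C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.

[Se] J.-P. Serre, *Lectures on the Mordell–Weil Theorem*, Vieweg, 1989.

[Te] T. Terasoma, *Complete intersections with middle Picard number 1 defined over $\mathbb Q$*, Math. Z. 189 (1985).

[To] B. Totaro, *Milnor K-theory is the simplest part of algebraic K-theory*, K-Theory 6 (1992).

[Vo] C. Voisin, *Hodge Theory and Complex Algebraic Geometry II*, Cambridge University Press, 2003.
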